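\documentclass[journal]{IEEEtran}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thr}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dff}{Definition}
\newcommand\prf{\textit{Proof. }}
\newcommand\qed{\hfill$\square$}
\newcommand\step[1]{\smallskip\noindent\textit{#1}\\}
\newcommand\lea{<^+}
\newcommand\eqa{=^+}
\newcommand\K{{\mathbf K}}
\newcommand\Km{{\mathbf{Km}}}
\newcommand\KM{{\mathbf{KM}}}
\newcommand\M{{\mathbf M}}
\newcommand\m{{\mathbf m}}
\newcommand\A{{\mathcal A}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{The Coding Theorem for Monotone Complexity Fails by $\Omega(\sqrt{\log n})$ Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every large $n$, there is a binary string of length at most $n$ whose monotone complexity exceeds the negative logarithm of its continuous a priori probability by $\Omega(\sqrt{\log n})$. This improves exponentially on Day's lower bound of order $\log\log n$. A gap of the same order occurs infinitely often along every sequence in a comeager set.
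\end{abstract}

\section{Introduction}

A string can be hard to produce in two ways. Every program for it can be long, or a program made of random bits can be unlikely to print it. For programs that halt, the coding theorem identifies the two: $\K(x)\eqa-\log\m(x)$. The deficiency of randomness, which is the outlier score of \cite{Epstein21}, can therefore be read either as a number of bits saved by compression or as a log-likelihood ratio.

For programs that print without halting, the corresponding quantities are the \textit{monotone complexity} $\Km(x)$ and the \textit{a priori complexity} $\KM(x)=-\log\M(x)$. The first is the length of a shortest program whose output starts with $x$. The second comes from the probability $\M(x)$ that the output of a random program starts with $x$. They satisfy
$$\KM(x)\lea\Km(x)\lea\KM(x)+\K(\|x\|).$$
Thus on strings of length at most $n$ they differ by $O(\log n)$. For a computable measure $P$ over infinite sequences, this difference is also the disagreement between the two outlier scores $\log(\M(x)/P(x))$ and $-\log P(x)-\Km(x)$.

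G\'acs \cite{Gacs83} proved that the difference is unbounded, and Day \cite{Day11} proved that it reaches order $\log\log n$. This left an exponential distance between the lower and upper bounds. We show that the difference is at least a fixed power of the upper bound.\\

\noindent\textbf{Theorem.} \textit{There is a $c>0$ such that for all large $n$, some binary string $x$ of length at most $n$ has}
$$\Km(x)-\KM(x)\geq c\sqrt{\log n}.$$

\noindent\textbf{Corollary.} \textit{There is a $c>0$ such that every infinite sequence in some comeager set has infinitely many prefixes $x$ with $\Km(x)-\KM(x)\geq c\sqrt{\log\|x\|}$.}

\subsection{Method}

A short program is a long interval of $[0,1)$, whereas a large probability may be scattered over many small intervals. The proof uses a game in which Bob must pack small pieces, as they arrive, into long intervals with almost no holes. We show that if Bob has $2^f$ times the space he would need with foresight, then on a tree of depth $2^{O(f^2)}$ he still leaves holes of measure $2^{-O(f^2)}$. Playing the game inside itself $2^{O(f^2)}$ times makes the holes exhaust his space. This gives a gap of about $f$ on strings of length $2^{O(f^2)}$.

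Alice delivers the pieces of each subtree in many small bursts, so a long interval spends time partly filled. She also postpones a few subtrees. She returns for them at larger and larger scales, and cancels each return with probability $1/4$. If Bob fills his holes too early, he ruins the intervals of the postponed subtrees. If he fills them after a cancellation, he ruins a constant fraction of the intervals at that scale. He can afford $O(f)$ such losses, and each one shrinks the holes by a factor of only $2^{O(f)}$.

\section{Related Work}

A priori probability goes back to \cite{Solomonoff64,ZvonkinLe70}, and monotone complexity to \cite{Levin73,Schnorr73}. The lower bound in \cite{Gacs83} for binary strings grows like an inverse of the Ackermann function. It was shown in \cite{Day11} that for each $c<1$, infinitely many $x$ have $\Km(x)-\KM(x)>c\log\log\|x\|$. This is the best earlier bound we know of. The textbook \cite{SUV17} has an exposition of the G\'acs--Day theorem.

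The theorem that sets have simple members \cite{EpsteinLe11,Levin16} compares the probability of a finite set with the complexity of its simplest element. Its error term is the information the set has with the halting sequence. It was extended to outliers and binary predicates in \cite{Epstein21}, and to continuous semi-measures in \cite{Epstein22}. Our theorem shows that in the continuous case an error of order $\sqrt{\log n}$ is unavoidable even for sets with one element.

We borrow two ideas. The view of a monotone machine as a memory allocator, and the accumulation of its losses over recursive calls, are from \cite{Gacs83,Day11}. Winning a finite game by showing that a random strategy succeeds with positive probability is the method of \cite{MSV12}, also used in \cite{Epstein21}. There it builds short descriptions, and here it rules them out. To our knowledge, the random order of Section~\ref{sec:order} and its analysis are new.

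\section{Conventions}

Logarithms are binary. The length of a string is $\|x\|$, and $x\sqsubseteq y$ means that $x$ is a prefix of $y$. In this case we say $y$ is \textit{under} $x$. Two strings are \textit{comparable} if one is under the other. The measure of a set of reals is $|X|$. The relations $\lea$ and $\eqa$ hold up to an additive constant. Prefix complexity is $\K$, and discrete a priori probability is $\m$.

A monotone machine is an enumerable set of pairs $(p,x)$ of binary strings such that comparable programs $p$ have comparable outputs $x$. We fix an optimal one, $U$, and set
$$\Km(x)=\min\{\|p\|:(p,y)\in U\textrm{ for some }y\sqsupseteq x\}.$$
A continuous semi-measure is a nonnegative function $\mu$ on binary strings with $\mu(\emptyset)\leq1$ and $\mu(x)\geq\mu(x0)+\mu(x1)$. Among the lower semi-computable ones, $\M$ is largest up to a constant factor.

\section{Games}
\label{sec:game}

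Fix a sufficiently large integer $f$, and let
\begin{gather*}
F=2^f,\quad J=3f,\quad N=24f,\quad s=1100f,\\
G=F^{28},\quad\rho=2^s,\quad\Gamma=8s,\quad D=G^J\rho^s,\\
\omega=2^{-2\Gamma(3J+N+1)-3},\quad B=F/\omega+1,\quad\beta=(FD/\omega)^8.
\end{gather*}
The numbers $D$, $1/\omega$, $B$, and $\beta$ are all $2^{O(f^2)}$.

A \textit{node} is a string over $\{1,\dots,\beta\}$ of length at most $D$, and its \textit{level} is its length. \textit{Leaves} are nodes of level $D$. The \textit{memory} is $[0,R)$, for a positive integer $R\leq F\beta^{BD}$. It is divided into equal \textit{cells}, whose length is any power of two that is at most $\beta^{-D}$. The cells serve only to make the game finite. Until Section~\ref{sec:mono}, an \textit{interval} of level $\ell<D$ means a subset $[k\beta^{-\ell},(k+1)\beta^{-\ell})$ of the memory, with $k$ an integer. Two intervals are disjoint or nested.

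The \textit{filling game} has the following rules.
\begin{enumerate}
\item Alice names distinct leaves, one at a time. Bob answers each with a \textit{page}: a union of cells, of measure at most $F\beta^{-D}$, that is disjoint from the earlier pages. Points not yet covered by a page are \textit{holes}.
\item Alice stops when she likes. A node of level $\ell<D$ is \textit{heavy} if at least half the leaves under it were named. Bob then selects an interval $I_x$ of level $\ell$ for each heavy node $x$ of level $\ell$. It must not meet the page of any leaf that is not under $x$. Incomparable nodes must get disjoint intervals.
\item Alice wins if Bob has no legal move, or if the holes in $\bigcup_xI_x$ have measure at least $\omega$.
\end{enumerate}

\begin{thr}
\label{thr:game}
Alice has a winning strategy in the filling game.
\end{thr}

The game is finite and has full information. So it suffices to fix a deterministic strategy for Bob, assume that it always has a legal move, and show that it loses to some sequence of leaves. We do this in Sections~\ref{sec:order}--\ref{sec:fill}.

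\section{A Random Order}
\label{sec:order}

Alice's sequence is produced by a recursive randomized procedure that ignores Bob's moves.

\subsection{Calls}

A \textit{call} has a node $v$ as its \textit{top}, and a \textit{length} $d$. The nodes under $v$ with levels $\|v\|,\dots,\|v\|+d-1$ \textit{belong} to the call. The nodes under $v$ of level $\|v\|+d$ are its \textit{exits}. A call \textit{yields} some of its exits to its caller, each at most once. After each yield it is suspended until the caller has finished with that exit. There are three forms of call.

A \textit{plain} call yields all its exits in lexicographic order.

A \textit{chain} of $k$ calls of length $d$ has length $kd$. It begins with a subcall at its top. When a subcall yields an exit of the chain, the chain yields it. When a subcall yields any other node $w$, the chain runs a new subcall with top $w$ before resuming the old one.

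A \textit{two-phase} call has a probability $u$. When it starts, each exit independently \textit{waits} with probability $u$. Both phases run calls with the same top and length as the two-phase call. In the first phase, it passes on the exits they yield, except for those that wait. In the second phase, it passes on every exit they yield that it has not yielded already.

\begin{dff}[Traversal]
A \textit{traversal} has a depth $t\leq s$, a parameter $\eps\leq1/32$ that is a power of two, and a length $L$ divisible by $\rho^t$. It is made of \textit{sweeps} and \textit{visits}. Those of order $i$ have length $L/\rho^i$.
\begin{itemize}
\item The traversal itself is the sweep of order $0$.
\item A sweep of order $t$ is plain. A sweep of order $i<t$ is a chain of $\rho$ visits of order $i+1$.
\item A visit of order $i$ is a two-phase call with probability $u_i=\eps(2/\rho)^i$. Its first phase is a sweep of order $i$. A coin is then tossed, and with probability $1/4$ the visit is \textit{cancelled} and has no second phase. Otherwise its second phase is a traversal of depth $t-i$ and parameter $1/32$.
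\end{itemize}
\end{dff}

When we speak of the sweeps and visits of a traversal, we do not include those inside second phases.

\begin{dff}[Doubling Call]
A \textit{doubling call} of height $j\leq J$ is a two-phase call of length $G^j\rho^s$ and probability $G^{-1/2}$. Its second phase is a traversal of depth $s$ and parameter $1/(4G)$. If $j=0$, its first phase is a plain call, named a \textit{burst}. If $j>0$, its first phase assigns each exit to round 1 or round 2 by a fair coin, and then runs the two rounds in order. Each \textit{round} is a chain of $G$ doubling calls of height $j-1$, from which only exits assigned to that round are passed on.
\end{dff}

Alice runs a doubling call of height $J$ at the root and names the leaves it yields. All coins are independent. While a call is in progress, every leaf that is named lies under an exit this call has yielded. During a chain, leaves under the top of a subcall are named only while that subcall is in progress.

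\subsection{Properties of the Order}

\begin{lmm}
\label{lmm:fail}
A traversal with parameter $\eps$ misses a given exit with probability at most $2\eps$. The first phase of a doubling call misses a given exit with probability at most $2G^{-1/2}$.
\end{lmm}

\prf We use induction on the depth and, for a fixed depth, downward induction on the order. We claim that a sweep of order $i$ misses an exit with probability at most $2u_i$, and a visit of order $i$ with probability at most $u_i$. A plain sweep misses nothing. Any other sweep misses with probability at most $\rho u_{i+1}=2u_i$. A visit misses with probability at most $(u_i+2u_i)(1/4+1/16)\leq u_i$.

Similarly, by induction on the height, a doubling call misses with probability at most $G^{-3/2}$. Its first phase misses with probability at most $G^{-1/2}+G\cdot G^{-3/2}$, and its second with probability at most $1/(2G)$.\qed\\

The \textit{address} of a burst is $b\in\{1,2\}^J$, where $b_j$ is the round of the enclosing doubling call of height $j$ in which it occurs. A node belongs to at most one burst with each address. A node $x$ of level less than $D$ is \textit{good} if the following hold.
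\begin{itemize}
\item Each burst to which $x$ belongs accounts for at most a $1/(8F)$ fraction of the leaves under $x$.
\item All but a $1/(8F)$ fraction of the leaves under $x$ are named during these bursts.
\end{itemize}
Good nodes are heavy.

\begin{lmm}
\label{lmm:good}
With probability at least $1/2$, the sum of $\beta^{-\|x\|}$ over good nodes $x$ is at least $D/2$.
\end{lmm}

\prf Think of the coins of all possible calls as tossed in advance. Fix $x$ and a leaf $z$ under it. Let $V_J$ be the outermost call. Given $V_j$ with $j>0$, let $b_j$ be the round to which it assigns its exit above $z$, and let $V_{j-1}$ be the possible subcall of this round to which $x$ belongs. This gives $z$ an address $b$. If the first phase of every $V_j$ yields its exit above $z$, then $z$ is named during the burst of $V_0$. By Lemma~\ref{lmm:fail}, this fails with probability at most $2(J+1)G^{-1/2}$.

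Conversely, a leaf named during a burst to which $x$ belongs has the address of that burst. Leaves under different children of $x$ have independent uniform addresses. So two random leaves under $x$ share an address with probability at most $2^{-J}+1/\beta$. By Markov's inequality, $x$ fails to be good with probability at most
$$16F(J+1)G^{-1/2}+64F^2(2^{-J}+1/\beta)\leq1/4.$$
The sum of $\beta^{-\|x\|}$ over all nodes of level less than $D$ is $D$, so Markov's inequality applies once more.\qed

\section{Helper Lemmas}
\label{sec:help}

An interval $I$ is a \textit{candidate} for a node $x$ of the same level if pages cover at least a quarter of $I$, and every page meeting $I$ is that of a leaf under $x$. We write $x=x_I$. The candidate \textit{dies} when it meets the page of a leaf not under $x_I$, and it is \textit{alive} until then. We use three facts.
\begin{itemize}
\item A candidate that stays alive keeps all its holes as long as no leaf under its node is named.
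\item If $I'\subseteq I$ are alive at the same time, then $x_{I'}$ is under $x_I$.
\item Disjoint candidates whose nodes are under $v$ have total length at most $4F\beta^{-\|v\|}$.
\end{itemize}

For a family $\A$ of intervals and an interval $P$, let $\A(P)$ be the total length of the members of $\A$ contained in $P$. If $\A$ occupies at most $L$ levels, then $\A(P)\leq L|P|$.

A \textit{population} for a call is a family of candidates that are alive when the call starts and whose nodes belong to it. We say a member belongs to a call, or lies under a node, if its node does. \textit{Shares of density $y$} are pairwise disjoint sets of holes $O_I\subseteq I$ with $|O_I|=y|I|$. The density of shares can always be lowered by passing to subsets.

\begin{lmm}[Coins]
\label{lmm:coins}
Let $P$ be an interval of level $\ell$. Coins attached to nodes of level greater than $\ell$ are tossed in sequence, each with probability $p$ of heads. Before a coin is tossed, some candidates inside $P$ and under its node are assigned to it, with no candidate assigned twice. Let $T$ be the total length assigned. Then the length assigned to coins showing tails is at most $(1-p)T+|P|/\rho$, except with probability $\exp(-\beta/(2FD^2\rho^2))$.
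\end{lmm}

\prf Each coin is assigned a length of at most $4FD|P|/\beta$, and $T\leq D|P|$. So the squares of these lengths sum to at most $4FD^2|P|^2/\beta$. The Azuma--Hoeffding inequality gives the bound.\qed\\

We apply Lemma~\ref{lmm:coins} to the waiting coins and to the cancelling coins. Each application is identified by a call, an interval, an address, and a list of $O(f)$ integers that are at most $N$. Its assignments are made by a fixed rule from the history of the game. There are $\beta^{O(BD)}$ applications, and $BD\log\beta=o(\beta/(FD^2\rho^2))$. So with probability greater than $1/2$, all of them succeed. \textit{From now on we fix an outcome in which they all succeed and the event of Lemma~\ref{lmm:good} holds.}

\begin{lmm}[Donation]
\label{lmm:donate}
Let a family $\mathcal D$ of donors have shares of density $y$. Let $\mathcal B$ be a family of intervals and $y'>0$. Some members of $\mathcal B$ can be given shares of density $y'$, each taken from the shares of donors inside it, such that every other $I\in\mathcal B$ has $y\,\mathcal D(I)<y'\,\mathcal B(I)$.
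\end{lmm}

\prf Serve the members of $\mathcal B$ in order of increasing length, whenever possible. Any member that took from a donor inside $I$ before the turn of $I$ is itself inside $I$. So if $I$ cannot be served, $y\,\mathcal D(I)<y'|I|+y'(\mathcal B(I)-|I|)$.\qed

\subsection{Early Members}

Let $\A$ be a population for a traversal or a round. Let $\mathcal V$ consist of the visits of one order in the traversal, or of the subcalls of the round. The calls in $\mathcal V$ have distinct tops, a common length $d$, and a common waiting probability $u$, with $1/u$ an integer.

Each $V\in\mathcal V$ occurs in the first phase of every visit of the traversal that encloses it. So from the start of the traversal or round, an exit $e$ of $V$ is not passed before $V$ starts. If $e$ waits, it is not passed before the first phase of $V$ ends. Here ``passed'' means that a leaf under $e$ is named, or that a call of $\mathcal V$ under $e$ starts.

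A member $I$ of $V$ that is alive at the end of the first phase of $V$ is \textit{early} if the members inside $I$ that lie under waiting exits of $V$, and are alive at that time, have total length less than $d|I|/\rho$. For a member $I$ of $V$, let $\mu(I)$ be the total length of the members of $V$ inside $I$ that were alive when $V$ started.

\begin{lmm}[Early Members]
\label{lmm:early}
Suppose some early members are marked. Suppose that inside each early member $I$, the marked members of the same call have total length at most $E\sqrt{\mu(I)d|I|}$. Then inside any interval $P$, the marked members have total length at most
$$(4E+2\rho^{-1/2})\sqrt{\A(P)\,d|P|/u}.$$
The supposition always holds with $E=1$.
\end{lmm}

\prf The last sentence follows from $\mu(I)\leq d|I|$. Consider the early members inside $P$ that are maximal among the early members of their own call inside $P$. They form a forest under inclusion. Let $\mathcal E_k$ be its $k$th generation, starting from $k=0$. The intervals in one generation are disjoint.

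For $I$ in the forest, let $w(I)$ be the total length of all members of $\A$ inside $I$ that were alive when the call of $I$ started. Let $W_k=\sum_{I\in\mathcal E_k}w(I)$. The members counted by the children of $I$ are counted in $w(I)$, and they lie under exits of the call of $I$. By Lemma~\ref{lmm:coins}, those under exits that do not wait have total length at most $(1-u)w(I)+|I|/\rho$. Those under waiting exits survived the first phase, so they have total length less than $d|I|/\rho$. Therefore $W_{k+1}\leq(1-u)W_k+2d|P|/\rho$. With $Z=d|P|/u$, this gives
$$W_{j/u}\leq e^{-j}\A(P)+2Z/\rho.$$

Let batch $j$ consist of the generations $j/u\leq k<(j+1)/u$. The sum of $d|I|$ over one batch is at most $Z$. The sum of $\mu(I)$ over batch $j$ and all later batches is at most $W_{j/u}$. Let $j^*$ be the least $j$ with $e^{-j}\A(P)\leq2Z/\rho$. By Cauchy--Schwarz, the marked length in the batches before $j^*$ is at most
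$$\sum_{j\geq0}E\sqrt{2e^{-j}\A(P)Z}\leq4E\sqrt{\A(P)Z}.$$
The marked length in the remaining batches is at most $\min\{\A(P),4Z/\rho\}\leq2\rho^{-1/2}\sqrt{\A(P)Z}$.\qed

\section{Traversals}

This section shows that a traversal preserves most shares, up to a factor $2^{-\Gamma}$ for each constant-fraction loss that Bob accepts. Let $\kappa=6/5$ and $e_t=2^{-t/4}+\rho^{-1/2}$.

\begin{lmm}
\label{lmm:main}
Consider a traversal of depth $t$, parameter $\eps$, and length $L$. Let $0\leq q\leq N$, and let $\A$ be a population for it with shares of density $y$ at its start. At its end, each living member can be given a \textit{count} $c\in\{0,\dots,q\}$. Each living member with $c<q$ can be either declared \textit{lost} or given a new share of density $y2^{-\Gamma(c+1)}$. The new shares are disjoint, and the following hold for every interval $P$.
\begin{itemize}
\item[(a)] Each point of the new share of $I$ lies in the old share of a member $I'\subseteq I$ under whose node no exit was yielded.
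\item[(b)] $\sum\kappa^c|I|\leq\A(P)$, summing over living members inside $P$.
\item[(c)] The lost members inside $P$ have total length at most $\eps^{-1/2}1000^qe_t\sqrt{\A(P)L|P|}$.
\end{itemize}
\end{lmm}

\noindent\textit{Informal Proof.} After the first phase of a visit, a member that is not early gets a share from the members under waiting exits. Cancelled visits keep their shares and donate part of them upward. A member can be left without a donation only if the cancelled members inside it were mostly killed, or if there are few members inside it. In the first case we raise its count and use induction on the second phase. The killed members pay for the higher count. Small scales matter only inside early members, and these are rare.\\

\prf We use induction on $q$. For $q=0$, give every living member count $0$. Now let $q\geq1$.

\step{1. The invariant.}
Cut each original share into $2s$ equal parts $O_I^1,\dots,O_I^s,\tilde O_I^1,\dots,\tilde O_I^s$. We call $I$ the \textit{source} of their points. Let
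$$y_{i,c}=\frac{y}{2s\rho}\,64^{i-t}\,2^{-\Gamma c}.$$
We assess the members of each sweep of order $i$ when it ends, and those of each visit of order $i$ when its first phase ends. Every living member of the call receives a count. Those with count $c<q$ are lost or receive disjoint shares of density $y_{i,c}$. We maintain two properties.
\begin{itemize}
\item[(A)] Each point of the share of $I$ has a source $I'\subseteq I$ whose node is comparable with no exit the call has yielded so far. Sweeps of order $i$ use only parts with index greater than $i$. Visits of order $i$ use only these and the parts $O^i$.
\item[(B)] For each $P$, the sum of $\kappa^c|I|$ over the living members of the call inside $P$ is at most the total length of all its members inside $P$.
\end{itemize}
Since $y_{0,c}\geq y2^{-\Gamma(c+1)}$, the assessment of the sweep of order $0$ gives the required shares, along with (a) and (b). In a plain sweep, every living member gets count $0$ and is lost.

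\step{2. The first phase of a visit.}
Let the visit have order $i$ and length $d$. Early members keep the assessment of the sweep that formed the first phase. The other living members get count $0$. To give them shares, apply Lemma~\ref{lmm:donate} with $y'=y_{i,0}\leq y/(2s\rho)$. The donors are the living members of $\A$ under waiting exits, with their parts $O^i$. These parts still consist of holes, as no leaf under a donor has been named since the traversal started. A recipient $I$ is not early, so
$$\frac{y}{2s}\,\mathcal D(I)\geq\frac{y}{2s}\cdot\frac{d|I|}{\rho}\geq y'\,\mathcal B(I).$$
Hence every recipient is served. Property (A) holds by construction, and (B) holds because no count has increased.

\step{3. The end of a sweep.}
Let the sweep have order $i-1$ and length $d$, so its visits have order $i$. A living member that belongs to none of these visits gets count $0$ and a share from its own untouched part $\tilde O^i$. A living member that was lost or had count $q$ in Step 2 keeps that status and its count.

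For $c<q$, let $\A_c$ consist of the members that received count $c$ and a share in Step 2 for one of these visits. Cut their shares into two halves. For each visit that is not cancelled, apply the induction hypothesis to its second phase, with $q-c-1$ in place of $q$. The population is its part of $\A_c$, with the second halves as shares. Call the resulting counts $c'$.

We retain the shares of cancelled visits, and the shares returned by the induction hypothesis for the other visits. By (A) and (a), the sources of the shares retained from a visit lie under its top and are comparable with no exit it ever yielded. A visit under an exit of another visit is made only if that exit was yielded. So different visits have different sources, and all retained shares are disjoint. For members alive at the end of the sweep, these shares still consist of holes.

At the end of the sweep, treat each $\A_c$ as follows. Its living members in cancelled visits keep count $c$ and their second halves. They act as donors with their first halves. Apply Lemma~\ref{lmm:donate}, with $y'=y_{i,c}/64=y_{i-1,c}$, to the living members of $\A_c$ in the other visits. There are three cases for such a member $I$.
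\begin{itemize}
\item It is served. Then it keeps count $c$.
\item It is not served, and $\A_c(I)\leq64(d/\rho)|I|$. Then it is \textit{thin}. It keeps count $c$ and is lost.
\item Otherwise it is \textit{promoted} to count $c+1+c'$. It takes from the induction hypothesis its share, or its status of being lost, if it has either.
\end{itemize}
A promoted member's share has density $\frac12y_{i,c}2^{-\Gamma(c'+1)}\geq y_{i-1,c+1+c'}$. Property (A) passes from the visits to the sweep.

\step{4. Paying for promotions.}
We check (B) for the sweep. Let $I$ be a promoted member of $\A_c$, and write $T=\A_c(I)>64(d/\rho)|I|$. The members of $\A_c$ inside $I$ that are alive at the end fall into three groups.
\begin{itemize}
\item Those in the same visit as $I$ have total length at most $(d/\rho)|I|<T/64$.
\item Those in lower visits that were not cancelled have total length at most $3T/4+|I|/\rho\leq3T/4+T/64$. This is Lemma~\ref{lmm:coins}, since $\A_c$ is determined in each visit before its cancelling coin is tossed. The bound also counts members that later died.
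\item Those in cancelled visits have total length less than $T/32$, because $I$ was not served.
\end{itemize}
Apply (b) of the induction hypothesis inside $I$ to each visit that was not cancelled. It shows that the sum of $\kappa^{\rm count}|I'|$ over the living $I'\in\A_c$ inside $I$ is at most
$$\kappa^{c+1}\left(\frac1{64}+\frac34+\frac1{64}+\frac1{32}\right)T\leq\kappa^cT.$$
Use this for the maximal promoted members of $\A_c$ inside $P$. All members of $\A_c$ inside $P$ but outside these keep count $c$. So the total weight of $\A_c$ inside $P$ has not increased, and (B) for the sweep follows from (B) for its visits.

\step{5. Members lost in one sweep.}
Take a sweep as in Step 3 and an interval $P$. Let $\mu$ be the total length of the sweep's members inside $P$ that were alive when it started. By passing to maximal thin members, the thin members of $\A_c$ inside $P$ have total length at most
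$$\min\{\mu,64d|P|/\rho\}\leq8\rho^{-1/2}\sqrt{\mu d|P|}.$$
Next apply (c) of the induction hypothesis to the maximal members of $\A_c$ inside $P$ in each visit. Their lengths sum to at most $\rho|P|$, and the visits have length $d/\rho$. By Cauchy--Schwarz, the members it declares lost have total length at most
$$\sqrt{32}\cdot1000^{q-c-1}e_{t-i}\sqrt{\mu d|P|}.$$
Sum over $c<q$ and use $e_{t-i}\leq2^{i/4}e_t$. The members inside $P$ newly declared lost in Step 3 for this sweep have total length at most $E_i\sqrt{\mu d|P|}$, where
$$E_i=14\cdot1000^{q-1}2^{i/4}e_t.$$

\step{6. Members lost in the traversal.}
If $t=0$, then (c) follows from $\A(P)\leq L|P|$. Let $t\geq1$. A member that ends up lost was last declared lost in a sweep of some order $j$. If $j\geq1$, it is early in the visit containing that sweep, since otherwise Step 2 would have given it a share.

For visits of order $j$, the ratio of length to waiting probability is $L/(\eps2^j)$. We use Step 5 directly for $j=0$. We use Lemma~\ref{lmm:early} with $E=E_{j+1}$ for $1\leq j<t$, and with $E=1$ for $j=t$. The lost length inside $P$, divided by $\sqrt{\A(P)L|P|}$, is then at most
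\begin{align*}
&E_1+\sum_{j=1}^{t-1}\frac{4E_{j+1}+2\rho^{-1/2}}{\sqrt{\eps2^j}}+\frac{6}{\sqrt{\eps2^t}}\\
&\leq\eps^{-1/2}1000^{q-1}e_t\Big(17+70\sum_{j\geq1}2^{-j/4}+6\Big)\\
&\leq\eps^{-1/2}1000^qe_t.
\end{align*}
This proves (c).\qed

\section{Winning the Filling Game}
\label{sec:fill}

We now prove Theorem~\ref{thr:game}. The \textit{hole density} of an interval is the fraction of it that consists of holes.

\step{1. Catching intervals partly filled.}
For each address $b$, let $\mathcal P_b$ be the following family. It contains each interval that, at the end of a burst with address $b$, is a candidate for a node of that burst and has hole density at least $1/2$. On each level, $\mathcal P_b$ has total length at most $4F$.

Let $x$ be good, and suppose that the final hole density of Bob's interval $I_x$ is less than $1/2$. We claim $I_x$ is in some $\mathcal P_b$. Only pages of leaves under $x$ meet $I_x$. Each burst to which $x$ belongs covers at most $1/8$ of it, and all other pages together cover at most $1/8$. So at least a quarter of $I_x$ is covered by the end of the last such burst. At the first end of a burst when this is true, at most half is covered. This proves the claim. Note that $I_x$ never dies.

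\step{2. Stages.}
Fix $b$. After a member of $\mathcal P_b$ has had its burst, leaves under its node are named only in the following \textit{stages}. First comes the second phase of the enclosing doubling call of height $0$. Then, for $j=1,\dots,J$, come:
\begin{itemize}
\item if $b_j=1$, the first phase and then the second phase of the member's subcall in round 2 of the enclosing call of height $j$;
\item the second phase of the enclosing call of height $j$.
\end{itemize}
There are at most $3J+1$ stages. If a stage's call is never made, the stage changes nothing, but we still count it.

We give each living member a count $c\leq N$, initially $0$, and declare some members lost. Members that are lost or have count $N$ are not considered again and keep their counts. We maintain that after $k$ stages, the living members satisfy $\sum\kappa^c|I|\leq4FD$, and those still considered have hole density at least
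$$h_{k,c}=2^{-1-2\Gamma(k+c)}.$$
In each stage, the members with each count $c<N$ are treated separately. Write $h=h_{k,c}$.

\step{3. A stage that is a first phase.}
Take these members as a population for the round, whose length is $L=Gd$. Declare the early members lost. By Lemma~\ref{lmm:early} with $E=1$, their total length inside any $P$ is at most
$$6\sqrt{L|P|\cdot d|P|\,G^{1/2}}=6F^{-7}L|P|.$$
Any other living member $I$ contains living members under waiting exits of total length at least $d|I|/\rho$. On some level these have total length at least $|I|/(G\rho)$, and they have kept all their holes since the round began. So $I$ has hole density at least $h/(G\rho)\geq h_{k+1,c}$. The counts do not change.

\step{4. A stage that is a traversal.}
Let the traversal have length $L$. Give the members shares of density $h/L$, in order of increasing length. This is possible because the smaller members inside $I$ take at most $(L-1)h|I|/L$ of its holes. Apply Lemma~\ref{lmm:main} with $q=N-c$, and add the resulting count $c'$ to $c$. By (b), the sum $\sum\kappa^c|I|$ does not increase.

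Also declare a member $I$ lost if the members inside it that have new shares and the same $c'$ have total length less than $L|I|/\rho$. Each remaining member with a share has hole density at least
$$\frac hL\,2^{-\Gamma(c'+1)}\cdot\frac L\rho\geq h_{k+1,c+c'}.$$
The members lost in this stage have total length, inside any $P$, at most
$$\big(2\sqrt G\cdot1000^Ne_s+N/\rho\big)L|P|\leq F^{-7}L|P|.$$

\step{5. Conclusion.}
Fix a stage and a count. Apply the bound of Step 3 or Step 4 to the maximal members $P$ of each population. For a call with top $v$, their lengths sum to at most $4F\beta^{-\|v\|}$. Over all calls of the stage, the sum of $L|P|$ is therefore at most $4FD$. So the lost members of $\mathcal P_b$ have total length at most
$$(3J+1)N\cdot6F^{-7}\cdot4FD\leq F^{-5}D.$$
The living members with count $N$ have total length at most $4FD\kappa^{-N}\leq4F^{-5}D$. Over all $2^J=F^3$ addresses, these exceptions total at most $5F^{-2}D\leq D/4$.

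Bob's intervals for good nodes have total length at least $D/2$. Apart from the exceptions, each has final hole density at least $h_{3J+1,N}=4\omega$. On some level, such intervals have total length at least $1/4$. They are disjoint, so they contain holes of measure at least $\omega$. Thus Bob's strategy loses, which proves Theorem~\ref{thr:game}.\qed

\section{Monotone Complexity}
\label{sec:mono}

\begin{thr}
\label{thr:gap}
There is a $c>0$ such that for all large $n$, some binary string $x$ with $\|x\|\leq n$ has $\Km(x)-\KM(x)\geq c\sqrt{\log n}$.
\end{thr}

\prf For each large $f$ we enumerate a continuous semi-measure $\mu_f$. We do so by placing weights on binary strings, with $\mu_f(x)$ equal to the total weight placed on extensions of $x$.

\step{1. Requests.}
Identify a program $p$ with the corresponding dyadic subinterval of $[0,F)$, of length $F2^{-\|p\|}$. A point \textit{describes} $x$ if it lies in a program $p$ with $(p,y)\in U$ for some $y\sqsupseteq x$. No point describes two incomparable strings.

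Let $\delta\leq1$ be a power of two. To \textit{request} $x$ at size $\delta$ is to wait until $U$ enumerates a program of length at most $f-\log\delta$ for an extension of $x$. The answer is a dyadic interval of length $\delta$ whose points describe $x$. We make such a request only when $\mu_f(x)\geq\delta/2$. So if a request for $x$ is never answered, then
\begin{equation}
\label{eq:stall}
\Km(x)>f-1-\log\mu_f(x).
\end{equation}

\step{2. The recursion.}
For $0\leq i\leq B$, let $\delta_i=\beta^{-D(B-i)}$. Divide $[0,F)$ into cells of length $\omega\delta_0$. We define a procedure $\Pi_i(v)$ for binary strings $v$. Unless a request goes unanswered, it places total weight $\delta_i$ on extensions of $v$. It then returns a union of cells, of measure exactly $i\omega\delta_i$, whose points describe $v$.

The procedure $\Pi_0(v)$ places weight $\delta_0$ on $v$ and returns the empty set.

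For $i\geq1$, the procedure $\Pi_i(v)$ plays the filling game, with $[0,F)$ rescaled by $1/\delta_i$ as the memory. It finds a winning strategy for Alice by exhaustive search, which succeeds by Theorem~\ref{thr:game}. A node $x$ is represented by the binary string $v0\bar x$, where $\bar x$ uses $\log\beta$ bits for each symbol. When Alice names a leaf $z$, the procedure runs $\Pi_{i-1}(v0\bar z)$ and takes the returned set as Bob's page. After rescaling, this page has measure $(i-1)\omega\beta^{-D}\leq F\beta^{-D}$. When Alice stops, it requests $v0\bar x$ at size $\delta_i\beta^{-\|x\|}$ for each heavy node $x$, and takes the answers as Bob's intervals.

These moves are legal for Bob, because no point describes incomparable strings. So Alice wins, and the intervals cover a set of measure at least $\omega\delta_i$ outside the pages.

Finally, the procedure runs $\Pi_{i-1}(v1\bar z)$ for each leaf $z$ that Alice did not name. The sets returned are disjoint from each other, from the pages, and from the intervals. There have now been $\beta^D$ runs of $\Pi_{i-1}$, so the total weight placed is $\delta_i$. The returned sets and the intervals together have measure at least $(i-1)\omega\delta_i+\omega\delta_i$. The procedure returns a union of their cells with exactly this measure.

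\step{3. The gap.}
Let $\mu_f$ be enumerated by $\Pi_B(\emptyset)$. This procedure cannot finish, since it would return a subset of $[0,F)$ of measure $B\omega>F$. So some string $x$ satisfies (\ref{eq:stall}), and
$$\|x\|\leq B(D\log\beta+1)\leq2^{Cf^2}$$
for an absolute constant $C$. The $\mu_f$ are uniformly lower semi-computable, so $\sum_f\mu_f/f^2=O(\M)$. Therefore
$$\Km(x)-\KM(x)\geq f-2\log f-O(1).$$
Given $n$, take $f=\lfloor\sqrt{(\log n)/C}\rfloor$.\qed

\begin{cor}
There is a $c>0$ such that every infinite sequence in some comeager set has infinitely many prefixes $x$ with $\Km(x)-\KM(x)\geq c\sqrt{\log\|x\|}$.
\end{cor}

\prf For a fixed string $w$, we have $\KM(wx)\lea\KM(x)$ and $\Km(x)\lea\Km(wx)$, with constants depending on $w$. The strings of Theorem~\ref{thr:gap} have unbounded length. So $w$ has arbitrarily long extensions satisfying the inequality, with half the constant of that theorem. For each $k$, the sequences with such a prefix longer than $k$ thus form a dense open set. Intersect these sets over $k$.\qed

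\section{Discussion}

The square root comes from three products of two quantities of order $f$. There are $O(f)$ doubling heights, each multiplying the depth by $2^{O(f)}$. A traversal has $O(f)$ orders, each again multiplying the depth by $2^{O(f)}$. Bob gets $O(f)$ stages and promotions, each shrinking his holes by $2^{O(f)}$. A larger exponent by this method would require shrinking all three products.

We have proved no new upper bound, and we made no attempt to optimize the constant $c$. The proof uses only the enumerability of $U$, so it holds relative to any oracle. The filling game itself does not mention computation. It may be useful for other questions in which a probability must be turned into a contiguous code while that probability is still being enumerated.

\begin{thebibliography}{99}

\bibitem{Day11}
A.~R. Day, ``Increasing the gap between descriptional complexity and algorithmic probability,'' \emph{Trans. Amer. Math. Soc.}, vol.~363, no.~10, pp.~5577--5604, 2011.

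\bibitem{Epstein21}
S.~Epstein, ``All sampling methods produce outliers,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~11, pp.~7568--7578, 2021. arXiv:1304.3872.

\bibitem{Epstein22}
S.~Epstein, ``The outlier theorem revisited,'' arXiv:2203.08733, 2022.

\bibitem{EpsteinLe11}
S.~Epstein and L.~A. Levin, ``Sets have simple members,'' arXiv:1107.1458, 2011.

\bibitem{Gacs83}
P.~G\'acs, ``On the relation between descriptional complexity and algorithmic probability,'' \emph{Theoret. Comput. Sci.}, vol.~22, pp.~71--93, 1983.

\bibitem{Levin73}
L.~A. Levin, ``On the notion of a random sequence,'' \emph{Soviet Math. Dokl.}, vol.~14, pp.~1413--1416, 1973.

\bibitem{Levin16}
L.~A. Levin, ``Occam bound on lowest complexity of elements,'' \emph{Ann. Pure Appl. Logic}, vol.~167, 2016. arXiv:1403.4539.

\bibitem{MSV12}
An.~Muchnik, A.~Shen, and M.~Vyugin, ``Game arguments in computability theory and algorithmic information theory,'' arXiv:1204.0198, 2012.

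\bibitem{Schnorr73}
C.~P. Schnorr, ``Process complexity and effective random tests,'' \emph{J. Comput. System Sci.}, vol.~7, pp.~376--388, 1973.

\bibitem{SUV17}
A.~Shen, V.~A. Uspensky, and N.~Vereshchagin, \emph{Kolmogorov Complexity and Algorithmic Randomness}. American Mathematical Society, 2017.

\bibitem{Solomonoff64}
R.~J. Solomonoff, ``A formal theory of inductive inference, Part I,'' \emph{Information and Control}, vol.~7, pp.~1--22, 1964.

\bibitem{ZvonkinLe70}
A.~K. Zvonkin and L.~A. Levin, ``The complexity of finite objects and the development of the concepts of information and randomness by means of the theory of algorithms,'' \emph{Russian Math. Surveys}, vol.~25, no.~6, pp.~83--124, 1970.

\end{thebibliography}
\end{document}
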